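\documentclass[11pt]{amsart}
\usepackage{amssymb, amsthm, amsmath, amsfonts, bm}
\usepackage{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{fact}[equation]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\VI}{\mathrm{VI}}
\newcommand{\VIC}{\mathrm{VIC}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\la}{{\bm\lambda}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}

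\title[Representation stability for $p$-adic groups]{Representation stability for the $p$-adic general linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a finitely generated smooth VIC-module over a non-archimedean local field is noetherian if and only if each of its terms is a finitely generated representation. When the terms have finite length, we show that their composition factors and their lattices of subrepresentations stabilize, and we classify the modules which are simple modulo torsion.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a non-archimedean local field, of any characteristic, with ring of integers $\OO$, uniformizer $\varpi$ and residue field of order $q$. Put $G_n=\GL_n(F)$, and for $\ell\geqslant 1$ let $K_n(\ell)$ be the kernel of $\GL_n(\OO)\to\GL_n(\OO/\varpi^\ell)$. All representations are over $\C$. Gan and Watterlond \cite{GW} proved that the representations of the finite groups $\GL_n(\mathbb F_q)$ which make up a finitely generated $\VIC$-module decompose in a way that is eventually independent of $n$. In this paper, we establish a theory of representation stability for smooth representations of the groups $G_n$. These are in general infinite dimensional and not semisimple, so we ask both for their composition factors and for the way in which the factors fit together. We show that both stabilize.

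The statements use Zelevinsky's classification \cite{Zel}. Let $\nu=|\det|$. A \emph{segment} is a set $[\rho,\rho\nu^r]=\{\rho,\rho\nu,\ldots,\rho\nu^r\}$, where $\rho$ is an irreducible cuspidal representation of some $G_d$; its degree is $(r+1)d$. A \emph{multisegment} is a finite formal sum of segments. The irreducible smooth representations $Z(\fm)$ of $G_n$ are indexed by the multisegments $\fm$ of total degree $n$. The trivial representation corresponds to $[\nu^{-(n-1)/2},\nu^{(n-1)/2}]$.

By a \emph{label}, we mean a pair $\la=(\fa,\fb)$ of multisegments. If their degrees are $a$ and $b$, we say that $\la$ has \emph{type} $(a,b)$ and \emph{weight} $a+b$. For $n>a+b$, we define a multisegment of degree $n$ by
\[
\la[n]=\fa\,\nu^{-\frac{n-1}2}+\bigl[\nu^{-\frac{n-1}2+a},\,\nu^{\frac{n-1}2-b}\bigr]+\fb\,\nu^{\frac{n-1}2}.
\]
The middle segment takes the place of the long first row of a Young diagram, and the remaining segments travel with its two ends.

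\begin{definition}
A sequence $\{V_n\}$ of finite length representations of the groups $G_n$ is \emph{multiplicity stable} if there are labels $\la_1,\ldots,\la_r$ such that, for all large $n$, the composition factors of $V_n$, counted with multiplicity, are $Z(\la_1[n]),\ldots,Z(\la_r[n])$.
\end{definition}

The objects of the category $\VIC$ are the finite dimensional $F$-vector spaces, and a morphism $M\to M'$ is a linear injection together with a complement of its image \cite{PS}. A functor on $\VIC$ sends vectors in degree $m$ to vectors in degree $n$ which are fixed by $G_{n-m}$. For $0<m<n$, a smooth vector with this property is fixed by $\mathrm{SL}_n(F)$, so we must allow generalized vectors. For a smooth representation $\pi$, let $e_K$ be the projection onto the vectors fixed by a compact open subgroup $K$. Let $\widehat\pi=\varprojlim_K\pi^K$, the inverse limit of discrete spaces along these projections. It contains $\pi$ as a dense subspace.

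\begin{definition}
A \emph{smooth $\VIC$-module} $V$ assigns to each object $M$ a smooth representation $V(M)$ of $\GL(M)$, and to each morphism $f:M\to M'$ a continuous linear map $f_*:\widehat{V(M)}\to\widehat{V(M')}$. We require that $(gf)_*=g_*f_*$ and that automorphisms act by the given representations. Put $V_n=V(F^n)$. We call $V$ \emph{admissible} if every $V_n$ has finite length, and a \emph{smooth $\VI$-module} if $f_*$ depends only on the injection underlying $f$.
\end{definition}

The permutation representations $C_c^\infty(G_n/G_{n-m})$ form a smooth $\VIC$-module $P(m)$. Admissible modules can also be described without completions: they are the contragredients of the contravariant functors on $\VIC$ whose values are smooth of finite length.

A vector $v\in V(M)$ is \emph{torsion} if $f_*v=0$ for some $f$. A submodule $U$ of $V$ is \emph{saturated} if $V/U$ is torsion-free. A module is \emph{noetherian} if all its submodules are finitely generated.

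\begin{theorem}\label{noetherian}
Let $V$ be a smooth $\VIC$-module generated in degrees $\leqslant m$.
\begin{itemize}
\item[(i)] Every saturated submodule of $V$ is generated in degrees $\leqslant 4m$.
\item[(ii)] $V$ is noetherian if and only if each $V_n$ is a finitely generated representation of $G_n$.
\end{itemize}
In particular, every finitely generated smooth $\VI$-module is noetherian.
\end{theorem}

Putman and Sam \cite{PS} proved that $\VI$-modules and $\VIC$-modules are locally noetherian over a finite commutative ring, and that this fails over every infinite one. Theorem \ref{noetherian} says that, for smooth modules over a local field, the only obstruction lies in the individual terms.

Write $\phi_{m,n}$ for the map induced by the standard morphism $F^m\to F^n$. We adapt the definition of Church and Farb \cite{CF} as follows.

\begin{definition}
An admissible $\VIC$-module $V$ is \emph{representation stable} if:
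\begin{itemize}
\item[(RS1)] $\phi_{n,n+1}$ is injective on $V_n$ for all large $n$;
\item[(RS2)] the vectors $e_K\phi_{n,n+1}(v)$, with $v\in V_n$ and $K\subset G_{n+1}$ compact open, generate the representation $V_{n+1}$ for all large $n$;
\item[(RS3)] $\{V_n\}$ is multiplicity stable.
\end{itemize}
\end{definition}

\begin{theorem}\label{stability}
An admissible $\VIC$-module $V$ is finitely generated if and only if it is representation stable. In that case there is an integer $N$ with the following properties.
\begin{itemize}
\item[(i)] For $n\geqslant N$, the map $U\mapsto U_n$ is an order isomorphism from the saturated submodules of $V$ onto the subrepresentations of $V_n$. Thus the lattice of subrepresentations of $V_n$ is independent of $n\geqslant N$.
\item[(ii)] For each $\ell\geqslant1$, there is $P_\ell\in\mathbb Q[T]$ such that $\dim V_n^{K_n(\ell)}=P_\ell(q^n)$ for all $n\geqslant N$.
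\end{itemize}
\end{theorem}

The proof rests on a classification. Call a module \emph{generically simple} if it is nonzero and torsion-free, and has no saturated submodule other than zero and itself.

\begin{theorem}\label{classification}
For each label $\la$, there is a finitely generated, admissible, generically simple $\VIC$-module $L(\la)$ with $L(\la)_n\cong Z(\la[n])$ for all large $n$. Every finitely generated, admissible, generically simple $\VIC$-module is isomorphic in large degrees to $L(\la)$ for a unique $\la$.
\end{theorem}

Over a finite field, the irreducible components of a module can be read off from the free modules, which are decomposed in \cite{GW} by a branching rule. This route is closed here: already $P(1)_2$ has a continuum of irreducible quotients, of unbounded depth. Theorem \ref{classification} is a rigidity statement, which says that the parameters cannot wander as $n$ grows. We prove it by Fourier analysis on unipotent subgroups (Section \ref{section fourier}). Theorem \ref{noetherian} is proved by counting orbits of compact subgroups and interpolating in $q^n$ (Section \ref{section noetherian}).

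\begin{remark}
Theorem \ref{stability}(i) is false over a finite field. The permutation representation on the lines of $\mathbb F_q^n$ contains the trivial representation, but for $n\geqslant 2$ this subrepresentation does not come from a saturated submodule.
\end{remark}

\section{The noetherian property}\label{section noetherian}

\subsection{Notations}
We identify $\Hom(m,n)=\Hom_\VIC(F^m,F^n)$ with the set of pairs $(X,Y)$ of matrices, of sizes $n\times m$ and $m\times n$, such that $YX=1$. The group $G_n$ acts transitively on it by $g(X,Y)=(gX,Yg^{-1})$. We embed $G_n$ in $G_{n+1}$ as the upper left block, and $\Hom(m,n)$ in $\Hom(m,n+1)$ by appending a zero row to $X$ and a zero column to $Y$. The spaces of injective and of surjective linear maps are written $\Inj$ and $\Sur$.

We use the following results for $G_n$ and for products of such groups. Parts (i) and (ii) are due to Bernstein \cite[\S3]{Ber}; for (iii), see \cite{BZ1, Ber}.

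\begin{fact}\label{bernstein}
\begin{itemize}
\item[(i)] A subrepresentation of a finitely generated smooth representation is finitely generated.
\item[(ii)] Parabolic induction preserves finite generation. In particular, if $\Gamma\subset\GL(A)$ is a compact open subgroup, then $C_c^\infty(\Inj(A,M))^\Gamma$ and $C_c^\infty(\Sur(M,A))^\Gamma$ are finitely generated over $\GL(M)$.
\item[(iii)] A smooth representation has finite length if and only if it is finitely generated and admissible. It then decomposes as a direct sum according to cuspidal support.
\end{itemize}
\end{fact}

\subsection{Generalities}
A homomorphism of smooth $\VIC$-modules is a family of equivariant maps whose completions commute with all $f_*$. Completion is exact, so kernels and cokernels are formed degreewise. A morphism $f:M\to M'$ embeds $\GL(M)$ in $\GL(M')$. Equivariance and continuity give
\begin{equation}\label{basic}
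e_{K'}f_*=e_{K'}f_*e_K
\end{equation}
for compact open subgroups $K'\subset\GL(M')$ and $K\subset K'\cap\GL(M)$.

Let $P(m)(M)$ be the space of compactly supported distributions on $\Hom_\VIC(F^m,M)$ which are fixed by an open subgroup of $\GL(M)$. Its $K$-fixed part has as a basis the invariant probability measures $\delta_{Kx}$ on the $K$-orbits. With $K,K'$ as in \eqref{basic}, the rule $e_{K'}f_*\delta_{Kx}=\delta_{K'fx}$ makes $P(m)$ a smooth $\VIC$-module. For $v\in V_m$, the rule $\delta_{Kx}\mapsto e_Kx_*v$ defines a homomorphism $P(m)\to V$, whose image is the submodule generated by $v$. Hence a module generated in degrees $\leqslant m$ has the form $P/U$, where $P$ is a direct sum of modules $P(i)$ with $i\leqslant m$. If such a presentation has $U$ generated in degrees $\leqslant r$, we say that the module is \emph{related in degrees $\leqslant r$}.

A torsion vector generates a submodule which vanishes in large degrees. So the torsion vectors form a submodule $V_{\mathrm{tor}}$. If $V_{\mathrm{tor}}$ vanishes in large degrees, then $V/V_{\mathrm{tor}}$ is torsion-free. For $U\subset V$, we write $\widetilde U$ for the preimage of $(V/U)_{\mathrm{tor}}$.

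\subsection{Orbits of compact subgroups}
For $n\geqslant w\geqslant0$ and $\ell\geqslant1$, put
\[
J_n=J_n(w,\ell)=\left\{g\in\GL_n(\OO):\ g\equiv\begin{pmatrix}1_w&0\\0&*\end{pmatrix}\bmod\varpi^\ell\right\}.
\]
Let $R$ be either $F$ or a finite quotient of $\OO$. Let $\Pi_n(m)$ be the set of all pairs $(X,Y)$ of matrices over $R$ of sizes $n\times m$ and $m\times n$.

\begin{lemma}\label{orbits}
The map $J_n\backslash\Pi_n(m)\to J_{n+1}\backslash\Pi_{n+1}(m)$ is injective for $n\geqslant w$ and surjective for $n\geqslant w+2m$. The same holds with $\Hom(m,n)$ in place of $\Pi_n(m)$.
\end{lemma}

\begin{proof}
Suppose that $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in J_{n+1}$, with $d\in\OO$, carries $(X,Y)\in\Pi_n(m)$ to $(X',Y')\in\Pi_n(m)$. Then $aX=X'$, $cX=0$, $Y'a=Y$ and $Y'b=0$. We have
\[
\det g=d\det a-c\,\mathrm{adj}(a)\,b,\qquad \det(a+bc)=\det a+c\,\mathrm{adj}(a)\,b.
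\]
Since $\det g$ is a unit, one of $a$ and $a+bc$ has unit determinant. That matrix lies in $J_n$ and carries $(X,Y)$ to $(X',Y')$.

Now let $(X,Y)\in\Pi_{n+1}(m)$ with $s=n+1-w>2m$. Let $X''$ consist of the last $s$ rows of $X$, and $Y''$ of the last $s$ columns of $Y$. By the Smith normal form, the columns $u\in\OO^s$ with $Y''u=0$ include a direct summand of rank $s-m$. So do the integral rows $\xi$ with $\xi X''=0$. As $2(s-m)>s$, we can choose such $u$ and $\xi$ with $\xi u=1$. An element of $\GL_s(\OO)\subset J_{n+1}$ turns $u$ into the last basis vector and $\xi$ into the last coordinate. It moves $(X,Y)$ into $\Pi_n(m)$.

The last assertion holds because the product $YX$ is invariant.
\end{proof}

In the next lemma, it is essential that the formula holds down to $s=0$.

\begin{lemma}\label{count}
Let $R=\OO/\varpi^\ell$, and let $\omega$ be an orbit of $\GL_t(R)$ on $\Pi_t(m)$. There is a Laurent polynomial $c_\omega$, with exponents between $-2m$ and $4m\ell$, such that $|\omega\cap\Pi_s(m)|=c_\omega(q^s)$ for $0\leqslant s\leqslant t$.
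\end{lemma}

\begin{proof}
Let $d$ be minimal such that $\omega$ contains some $(X,Y)\in\Pi_d(m)$. By Lemma \ref{orbits} with $w=0$, we have $d\leqslant2m$, and $\omega\cap\Pi_s(m)$ is a single $\GL_s(R)$-orbit for $s\geqslant d$. Let $C$ be the module of rows $\xi\in R^d$ with $\xi X=0$, and $D$ the module of columns $u\in R^d$ with $Yu=0$. No product $\xi u$ is a unit, since otherwise we could lower $d$ as in the previous proof.

For $s\geqslant d$, the stabilizer of $(X,Y)$ in $\GL_s(R)$ consists of the invertible matrices
\[
1+\begin{pmatrix}z_{11}&z_{12}\\z_{21}&z_{22}\end{pmatrix}
\]
in which $z_{11}$ and $z_{21}$ have rows in $C$, and $z_{11}$ and $z_{12}$ have columns in $D$. Modulo $\varpi$, a matrix of this shape fixes the image of $D$ pointwise. On the quotient by that image it is block triangular, with diagonal blocks $1$ and $1+z_{22}$. So it is invertible exactly when $1+z_{22}$ is. The stabilizer therefore has order $(|C||D|)^{s-d}|\GL_{s-d}(R)|$ times a constant. Since $|\GL_s(R)|=|R|^{s^2}\prod_{i=1}^s(1-q^{-i})$, we obtain
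\[
|\omega\cap\Pi_s(m)|=\mathrm{const}\cdot\left(\frac{|R|^{2d}}{|C||D|}\right)^{s}\ \prod_{j=0}^{d-1}(1-q^{j-s})\qquad(s\geqslant d).
\]
Both sides vanish for $0\leqslant s<d$. The fraction is a power of $q$ between $1$ and $q^{2d\ell}$, which gives the bound on the exponents.
\end{proof}

\subsection{Weak stability and torsion}
For a smooth $\VIC$-module $V$, and fixed $w$ and $\ell$, define
\[
\theta=e_{J_{n+1}}\phi_{n,n+1}:V_n^{J_n}\longrightarrow V_{n+1}^{J_{n+1}}.
\]
By \eqref{basic}, its iterates are $\theta^s=e_{J_{n+s}}\phi_{n,n+s}$.

\begin{lemma}\label{weak}
Let $V$ be generated in degrees $\leqslant m$.
\begin{itemize}
\item[(i)] $\theta$ is surjective for $n\geqslant w+2m$.
\item[(ii)] If $V$ is related in degrees $\leqslant r$, then $\theta$ is injective for $n\geqslant w+2r$.
\item[(iii)] If $n\geqslant2m$, every nonzero subquotient of $V_n$ has a nonzero vector fixed by $J_n(2m,\ell)$ for some $\ell$.
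\end{itemize}
\end{lemma}

\begin{proof}
Write $V=P/U$. On $P$, the map $\theta$ sends $\delta_{J_nx}$ to $\delta_{J_{n+1}x}$. By Lemma \ref{orbits}, it is injective, and it is surjective for $n\geqslant w+2m$. Taking $J_n$-fixed vectors is exact, so (i) follows. Part (ii) follows from injectivity on $P$ and from (i) applied to $U$.

By Lemma \ref{orbits} with $w=0$, the space $P_n$ is generated under $\GL_n(\OO)$ by the measures $\delta_{K_n(\ell)x}$ with $x\in\Hom(i,2m)$, $i\leqslant m$. Such a measure is fixed by $J_n(2m,\ell)$. Smooth representations of $\GL_n(\OO)$ are semisimple, so (iii) follows.
\end{proof}

\begin{lemma}\label{interpolation}
Let $V$ be generated in bounded degree and related in degrees $\leqslant r$. If $v\in V_n^{J_n}$ is killed by an iterate of $\theta$, then $v$ is torsion.
\end{lemma}

\begin{proof}
Suppose that $\theta^sv=0$ for $s\geqslant s_0$. Fix $\ell'\geqslant\ell$ and put $R=\OO/\varpi^{\ell'}$. For $t\geqslant0$, let $e$ be the projection onto the $K_{n+t}(\ell')$-fixed vectors, and put $v'=e\phi_{n,n+t}v$. We first show that $v'=0$ for large $t$.

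Let $x_0\in\Pi_{n+t}(n)$ be the standard morphism over $R$. Its stabilizer in $\GL_{n+t}(R)$ is the lower right block $\GL_t(R)$, which fixes $v'$. So we may set $v_x=gv'$ for $x=gx_0$. Put $\Xi_s=J_{n+s}x_0$ for $0\leqslant s\leqslant t$. By \eqref{basic},
\begin{equation}\label{sum}
\sum_{x\in\Xi_s}v_x=|\Xi_s|\;e\,\phi_{n+s,n+t}\,\theta^sv .
\end{equation}
The right side is $|\Xi_0|v'$ for $s=0$, and it is zero for $s\geqslant s_0$.

By Lemma \ref{orbits}, $\Xi_s=\Xi_t\cap\Pi_{n+s}(n)$. Average \eqref{sum} over $\GL_t(R)$. The average of $v_x$ is a vector $v_\omega$ which depends only on the $\GL_t(R)$-orbit $\omega\subset\Xi_t$ of $x$. This group changes only the last $t$ rows of $X$ and the last $t$ columns of $Y$. By Lemma \ref{count}, the left side becomes $\sum_\omega c_\omega(q^s)v_\omega$. This is a vector-valued Laurent polynomial in $q^s$, whose exponents are bounded independently of $t$. It vanishes for $s_0\leqslant s\leqslant t$, so it is identically zero when $t$ is large. Setting $s=0$ gives $v'=0$.

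Now $v'$ is also the $t$-th iterate of $v$ under the map $\theta$ attached to the groups $J_{n+t}(n,\ell')$. By Lemma \ref{weak}(ii), it already vanishes for $t=2r$. This bound does not depend on $\ell'$, so $\phi_{n,n+2r}v=0$.
\end{proof}

\begin{proposition}\label{torsion}
Let $V=P/U$ be generated in degrees $\leqslant m$ and related in degrees $\leqslant r$. Then $V_{\mathrm{tor}}$ vanishes in degrees $\geqslant2m+2r$, and $\widetilde U\subset P$ is generated in degrees $\leqslant4m$.
\end{proposition}

\begin{proof}
Take $w=2m$ and let $\ell$ vary. A $J_n$-fixed torsion vector is killed by an iterate of $\theta$. So the first assertion follows from Lemma \ref{weak}(ii) and (iii).

Let $n\geqslant4m$ and $x\in\widetilde U_{n+1}^{J_{n+1}}$. By Lemma \ref{weak}(i), $x=\theta y$ for some $y\in P_n^{J_n}$. The image of $y$ in $V$ is killed by an iterate of $\theta$, so $y\in\widetilde U_n$ by Lemma \ref{interpolation}. Let $U'$ be the submodule generated by $\widetilde U$ in degrees $\leqslant4m$. By induction, $(\widetilde U/U')_n^{J_n}=0$ for all $n\geqslant4m$ and all $\ell$. Lemma \ref{weak}(iii), applied to $P$, gives $U'=\widetilde U$.
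\end{proof}

\subsection{Proof of Theorem \ref{noetherian}}
Choose $P\to V$ surjective as above. Let $V'$ be a submodule of $V$, let $U$ be its preimage in $P$, and let $U^r$ be the submodule generated by $U$ in degrees $\leqslant r$. By Proposition \ref{torsion}, each $\widetilde{U^r}$ is generated in degrees $\leqslant4m$. If $V'$ is saturated, then $U$ is the union of the $\widetilde{U^r}$. This proves (i).

Suppose that every $V_n$ is finitely generated. For $n\leqslant4m\leqslant r$, the spaces $(\widetilde{U^r})_n$ contain the kernel of $P_n\to V_n$. By Fact \ref{bernstein}(i), they are independent of $r$ for $r\geqslant r_0$, say. Hence $\widetilde{U^r}=\widetilde{U^{r_0}}$ for $r\geqslant r_0$, and so
\[
U^{r_0}\subset U\subset\widetilde{U^{r_0}}.
\]
The two outer modules agree in degrees $\geqslant2m+2r_0$. Thus $U$ and $V'$ are generated in bounded degree. Each $V'_n$ is finitely generated, so $V'$ is finitely generated. Conversely, a subrepresentation of $V_n$ is the degree $n$ term of the submodule that it generates. So if $V$ is noetherian, then $V_n$ is noetherian. This proves (ii).

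Finally, let $V$ be a smooth $\VI$-module, and let $v\in V_m$ be fixed by a compact open subgroup $\Gamma$. The associated map $P(m)_n\to V_n$ factors through the smooth compactly supported distributions on $\Inj(F^m,F^n)/\Gamma$. These form a twist of $C_c^\infty(\Inj(F^m,F^n))^\Gamma$ by a character, which is finitely generated by Fact \ref{bernstein}(ii). So (ii) applies to every finitely generated smooth $\VI$-module. \qed

\section{Induced modules}

\subsection{Duality}
By a \emph{$\VIC^\op$-module}, we mean a contravariant functor $W$ from $\VIC$ to vector spaces such that each $W(M)$ is a smooth representation of finite length. If $\pi$ has finite length, then $\widehat\pi$ is the full linear dual of the contragredient $\pi^\vee$. Continuous maps between such duals are exactly the transposes of linear maps. So $V\mapsto V^\vee$ is an anti-equivalence from admissible $\VIC$-modules to $\VIC^\op$-modules.

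Let $W=V^\vee$. Then $V$ is torsion-free if and only if all the maps $f^*$ of $W$ are surjective. If $V$ is generated in degrees $\leqslant m$, then
\begin{equation}\label{cogenerated}
\bigcap_{f:M\to M'}\ker f^*=0\qquad\text{whenever }\dim M'\geqslant\dim M\geqslant m.
\end{equation}
A statement holds \emph{in degrees $\geqslant n$} if it holds on the full subcategory of objects of dimension $\geqslant n$.

\subsection{The modules $I(\sigma)$}
Let $A=F^a$ and $B=F^b$. Put
\[
\Omega(M)=\Inj(A,M)\times\Sur(M,B),\qquad \Omega^0(M)=\{(\alpha,\beta)\in\Omega(M):\beta\alpha=0\}.
\]
A morphism $(X,Y):M\to M'$ embeds $\Omega(M)$ in $\Omega(M')$ by $(\alpha,\beta)\mapsto(X\alpha,\beta Y)$. The group $G_a\times G_b$ acts by $(\alpha,\beta)\mapsto(\alpha g_1^{-1},g_2\beta)$. This makes $\Omega^0(M)$ a principal bundle over the compact space of flags $\im\alpha\subset\ker\beta$.

For a finite length representation $\sigma$ of $G_a\times G_b$, let $I(\sigma)(M)$ be the space of equivariant locally constant functions $\Omega^0(M)\to\sigma$. Restriction of functions makes $I(\sigma)$ a $\VIC^\op$-module in which all $f^*$ are surjective. Its dual is generated in degree $a+b$. The term $I(\sigma)_n$ is the unnormalized induction of $\sigma$ from the standard parabolic subgroup of type $(a,n-a-b,b)$, with the middle block acting trivially.

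Let $\la=(\fa,\fb)$ be a label of type $(a,b)$ and weight $k$. Write $\la[n]=\fa_n+\Delta_n+\fb_n$ for the three terms in its definition. Put
\[
\sigma_\la=Z(\fa)\nu^{\frac{1-a}2}\boxtimes Z(\fb)\nu^{\frac{b-1}2},\qquad I(\la)=I(\sigma_\la).
\]
The modulus character of the parabolic subgroup is $\nu^{n-a}\boxtimes\nu^{b-a}\boxtimes\nu^{b-n}$. So, with $\times$ denoting normalized induction,
\[
I(\la)_n=Z(\fa_n)\times Z(\Delta_n)\times Z(\fb_n).
\]
The \emph{exponent} of a cuspidal representation $\rho$ is the real number $c$ such that $\rho\nu^{-c}$ is unitary. We say that $n$ is \emph{large for $\la$} if $n>2k$ and:
\begin{itemize}
\item the support of $\fa_n$ and the beginning of $\Delta_n$ have exponents $<-k$;
\item the support of $\fb_n$ and the end of $\Delta_n$ have exponents $>k$.
\end{itemize}
This holds exactly when $n$ exceeds some bound. Among the labels for which $n$ is large, $\la$ is determined by $\la[n]$.

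\subsection{Composition factors}
Two segments are \emph{linked} if their union is a segment different from both. In that case, the one which begins first \emph{precedes} the other. We need the following results of Zelevinsky \cite[1.9, 3.4, 6.1, 7.1, 7.10]{Zel}.

\begin{fact}\label{zelevinsky}
Let $\fm=\Delta^1+\cdots+\Delta^r$ and $\zeta=Z(\Delta^1)\times\cdots\times Z(\Delta^r)$.
\begin{itemize}
\item[(i)] If no segment precedes a later one, then $\zeta$ has socle $Z(\fm)$. One has $Z(\fm)^\vee=Z(\fm^\vee)$. Hence, if no segment precedes an earlier one, then $\zeta$ has cosocle $Z(\fm)$.
\item[(ii)] The composition factors of a product do not depend on the order of its terms. Those of $\zeta$ are of the form $Z(\fm')$, where $\fm'$ arises from $\fm$ by repeatedly replacing two linked segments by their union and intersection.
\item[(iii)] The nonzero normalized Jacquet modules of $Z(\Delta)$ are obtained by cutting $\Delta$ into consecutive segments, in increasing order.
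\end{itemize}
\end{fact}

Suppose that $n$ is large for $\la$. For a finite length representation $\pi$ of $G_n$, take its normalized Jacquet module for the standard parabolic subgroup of type $(b,n-k,a)$. Let $\Psi(\pi)$ be the summand on which the three blocks have the cuspidal supports of $\fb_n$, $\Delta_n$ and $\fa_n$, in this order. The functor $\Psi$ is exact.

\begin{lemma}\label{psi}
Suppose that every composition factor of $\sigma$ has the cuspidal support of $\sigma_\la$. Then $\Psi(I(\sigma)_n)\cong\sigma$, naturally in $\sigma$, up to reordering the blocks and twisting by a fixed character.
\end{lemma}

\begin{proof}
By the geometric lemma \cite[2.12]{BZ2}, the Jacquet module has a natural filtration indexed by the ways of cutting each of the three inducing blocks into three parts, with the $j$-th parts going to the $j$-th block. In a piece which contributes to $\Psi$, the first block has only positive exponents. So it receives nothing from $\fa_n$ and, by Fact \ref{zelevinsky}(iii), nothing from $\Delta_n$. Likewise, the last block receives nothing from $\fb_n$ or $\Delta_n$. Only the piece which exchanges the two outer blocks remains.
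\end{proof}

Fix a nontrivial character $\psi$ of $F$. For $n\geqslant2k$, let $\cJ_k$ be the exact functor of twisted coinvariants for the subgroup $\left\{\left(\begin{smallmatrix}1_k&z\\0&1_k\end{smallmatrix}\right)\right\}$ of $G_{2k}\subset G_n$ and the character $\psi(\tr z)$. For a $\VIC^\op$-module $W$, let $W_n^{<k}$ be the largest subrepresentation of $W_n$ killed by $\cJ_k$. The standard maps $W_{n+1}\to W_n$ are $G_n$-equivariant, so $W^{<k}$ is a submodule of $W$ in degrees $\geqslant2k$.

\begin{proposition}\label{standard}
Let $\la$ have weight $k$, and let $n$ be large for $\la$.
\begin{itemize}
\item[(i)] $I(\la)_n$ has cosocle $Z(\la[n])$. Every composition factor of its radical has the form $Z(\fm')$, where $\fm'$ has a segment strictly containing $\Delta_n$.
\item[(ii)] $\cJ_k(Z(\la[n]))\neq0$, and $\cJ_{k'}(Z(\la[n]))=0$ for $k<k'\leqslant n/2$.
\item[(iii)] The radical of $I(\la)_n$ is $I(\la)_n^{<k}$.
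\end{itemize}
\end{proposition}

\begin{proof}
(i) No segment of $\fb_n$ precedes $\Delta_n$ or a segment of $\fa_n$, and $\Delta_n$ precedes no segment of $\fa_n$. So $I(\la)_n$ is a quotient of a product $\zeta$ with cosocle $Z(\la[n])$.

Let $Z(\fm')$ be any composition factor of $I(\la)_n$. By Fact \ref{zelevinsky}(ii), some segment of $\fm'$ contains $\Delta_n$. Suppose that it equals $\Delta_n$. Then $\fm'=\fa'+\Delta_n+\fb'$, where $\fa'$ and $\fb'$ have the supports of $\fa_n$ and $\fb_n$. By Fact \ref{zelevinsky}(i), $Z(\fm')$ embeds in $Z(\fb')\times Z(\Delta_n)\times Z(\fa')$. Frobenius reciprocity gives $\Psi(Z(\fm'))\neq0$. But $\Psi(I(\la)_n)$ is irreducible by Lemma \ref{psi}. So there is just one such factor, counted with multiplicity, and it is the cosocle.

(ii), (iii) Consider $\pi\times\chi$, where $\pi\neq0$ is a smooth representation of $G_j$ and $\chi$ is a character of $G_{n-j}$. For any $k\leqslant n/2$, we claim that $\cJ_k(\pi\times\chi)$ is zero if $j<k$ and nonzero if $j=k$.

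View $\pi\times\chi$ as the sections of an equivariant bundle on the Grassmannian of $j$-planes $E\subset F^n$. Let $\mathrm{pr}:F^n\to F^k$ be the projection to the coordinates $k+1,\ldots,2k$. Fix $c\in F$ with $\psi(c)\neq1$. If $j<k$, then for each $E$ there are an integral row $\xi$ and an integral column $u$ with $\xi(\mathrm{pr}\,E)=0$ and $\xi u=1$. The element with $z=cu\xi$ fixes $E$ pointwise and has determinant $1$. So it acts trivially on the fibre at $E$, while $\psi(\tr z)\neq1$. Hence averaging against $\psi(-\tr z)$ over $z\in c\,\mathrm{Mat}_k(\OO)$ kills every section. If $j=k$, the open set where $\mathrm{pr}|_E$ is bijective is a product $\mathrm{Mat}_k(F)\times\mathrm{Mat}_{(n-2k)\times k}(F)$, and our subgroup acts by translation on the first factor. The compactly supported sections over this set have nonzero twisted coinvariants. This proves the claim.

By the claim and Fact \ref{zelevinsky}(ii), $\cJ_k$ does not kill $I(\la)_n$, while $\cJ_{k'}$ does. For the same reason, $\cJ_k$ kills every $Z(\fm')$ in which a segment strictly contains $\Delta_n$. Now apply (i).
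\end{proof}

In the degrees which are large for $\la$, we define $S(\la)=I(\la)/I(\la)^{<k}$. It has terms $Z(\la[n])$, and all its maps $f^*$ are surjective.

\section{Maps from induced modules}\label{section fourier}

Throughout this section, $V\neq0$ is a torsion-free admissible $\VIC$-module generated in degrees $\leqslant m$, and $W=V^\vee$. We construct a nonzero map from an induced module to $W$. The tool is the following form of the Fourier transform; see \cite[\S1, \S5]{BZ1}.

\begin{fact}\label{fourier}
Let $N$ be a finite dimensional $F$-vector space, with group of characters $N^*$. The functor $\cQ\mapsto C_c^\infty(N^*,\cQ)$ of compactly supported sections is an equivalence from sheaves of vector spaces on $N^*$ to smooth representations of $N$. Let $\chi$ be a character of a subspace $N_0$. Then taking $(N_0,\chi)$-coinvariants corresponds to restricting $\cQ$ to the set of characters which extend $\chi$.
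\end{fact}

\subsection{The sheaves $\cQ(M)$}
Fix $A=F^a$ and $B=F^b$. Let
\[
T:W(A\oplus M\oplus B)\longrightarrow W(M)
\]
be the pullback along the obvious morphism. It is $\GL(M)$-equivariant and $\GL(A\oplus B)$-invariant. Let $H(M)$ be the unipotent radical of the stabilizer of the flag $A\subset A\oplus M$. Let $Q(M)$ be the quotient of $W(A\oplus M\oplus B)$ by the largest $H(M)$-stable subspace of $\ker T$. Then $T$ descends to $Q(M)$, and
\begin{equation}\label{minimal}
T\text{ vanishes on no nonzero $H(M)$-stable subspace of }Q(M).
\end{equation}

The central subgroup $\Hom(B,A)$ of $H(M)$ lies in $\GL(A\oplus B)$, so it acts trivially on $Q(M)$. The quotient group is $\Hom(M,A)\times\Hom(B,M)$. Its characters are
\[
(x,y)\longmapsto\psi(\tr x\alpha+\tr\beta y),\qquad(\alpha,\beta)\in\Hom(A,M)\times\Hom(M,B).
\]
By Fact \ref{fourier}, $Q(M)$ is the space of compactly supported sections of a sheaf $\cQ(M)$ on $\Hom(A,M)\times\Hom(M,B)$. This sheaf is equivariant under $G_a\times\GL(M)\times G_b$.

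Consider a morphism $f:M\to M'=M\oplus C$. The pullback $f^*$ is $H(M)$-equivariant and commutes with $T$, so it induces a surjection $Q(M')\to Q(M)$. The groups $\Hom(C,A)$ and $\Hom(B,C)$ centralize $H(M)$ and lie in $\GL(A\oplus C\oplus B)$. So this surjection is invariant under both. It is therefore given by restriction to the closed subspace $\Hom(A,M)\times\Hom(M,B)$, followed by a surjection of sheaves. Over the open subset $\Omega(M)$, we obtain a surjection
\begin{equation}\label{transition}
\cQ(M')|_{\Omega(M)}\longrightarrow\cQ(M)|_{\Omega(M)}.
\end{equation}

\begin{lemma}\label{detect}
Suppose that $\dim M\geqslant m$. Let $\mathcal K$ be a $\GL(M')$-stable subsheaf of $\cQ(M')|_{\Omega(M')}$ whose restriction is killed by \eqref{transition}. Then $\mathcal K=0$.
\end{lemma}

\begin{proof}
Let $s$ be a compactly supported section of $\mathcal K$, extended by zero. For every $g\in\GL(M')$, we have $f^*gT(s)=T(f^*gs)=0$. So $T(s)=0$ by \eqref{cogenerated}. Now apply \eqref{minimal}.
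\end{proof}

We say that $(a,b)$ \emph{occurs in $W$} if $\cQ(M)|_{\Omega(M)}\neq0$ for some $M$. By \eqref{transition} and Lemma \ref{detect}, this then holds for all $M$ of dimension $\geqslant m$. In particular, $a,b\leqslant m$. The pair $(0,0)$ occurs. For the rest of this section, we fix an occurring pair $(a,b)$ with $a+b$ maximal.

\subsection{Stabilizers}

\begin{lemma}\label{stabilizer}
The stabilizer in $\GL(M)$ of a point $(\alpha,\beta)\in\Omega(M)$ acts trivially on the stalk of $\cQ(M)$ at that point.
\end{lemma}

\begin{proof}
Adjoin a new basis vector $\varepsilon$, and consider the surjection
\[
\Theta:W(A\oplus M\oplus B\oplus F\varepsilon)\longrightarrow W(A\oplus M\oplus B)\longrightarrow\cQ(M)_{(\alpha,\beta)}.
\]
It is invariant under $\GL(F\varepsilon)$. For $u\in\ker\beta$, and for a linear form $\xi$ on $M$ with $\xi\alpha=0$, define elements of $\GL(M\oplus F\varepsilon)$ by
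\[
E(u)=\begin{pmatrix}1&u\\0&1\end{pmatrix},\qquad E'(\xi)=\begin{pmatrix}1&0\\\xi&1\end{pmatrix}.
\]

First regard $\varepsilon$ as part of $A'=A\oplus F\varepsilon$, and let $Q'$ and $\cQ'$ be the space and the sheaf attached to $(A',M,B)$. The unipotent group for $A'$ contains $H(M)$, so $\Theta$ factors through $Q'$. By Fact \ref{fourier}, it factors further through the sections of $\cQ'$ over the set of $(\alpha',\beta)$ with $\alpha'|_A=\alpha$. Since $(a+1,b)$ does not occur, the stalk at such a point is zero unless $\alpha'\varepsilon\in\im\alpha$. In that case, $E'(\xi)$ acts on the stalk by $\psi(\xi\alpha'\varepsilon)=1$. So $\Theta$ is invariant under $E'(\xi)$.

Next regard $\varepsilon$ as part of $B\oplus F\varepsilon$. Since $(a,b+1)$ does not occur, the new component of $\beta$ vanishes on $\ker\beta$ wherever the stalk is nonzero. The same argument shows that $\Theta$ is invariant under $E(u)$.

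If $c=1+\xi u\neq0$, then
\[
E'(-\xi/c)\,E(u)\,E'(\xi)\,E(-u/c)=\begin{pmatrix}1+u\xi&0\\0&c^{-1}\end{pmatrix}.
\]
Hence $1+u\xi$ acts trivially on the stalk.

It remains to see that these elements generate the stabilizer. The stabilizer consists of the invertible $1+z$ with $z\alpha=0$ and $\beta z=0$. Suppose that $z\neq0$. As $F$ is infinite, there are a vector $v$ and a linear form $\eta$ with $\eta zv=1$ and $\eta z(1+z)v\neq0$. Put $u=zv$ and $\xi=\eta z$. Then $1+u\xi$ is an element of the above kind, and
\[
(1+u\xi)^{-1}(1+z)=1+(1+u\xi)^{-1}(z-u\xi).
\]
The map $z-u\xi$ kills both $\ker z$ and $v$. We conclude by induction on the rank of $z$.
\end{proof}

Assume from now on that $\dim M\geqslant2m$, so that $\dim M\geqslant a+b$. Define
\[
\mu:\Omega(M)\longrightarrow\Hom(A,B),\qquad\mu(\alpha,\beta)=\beta\alpha.
\]
A decomposition $M=A\oplus B\oplus M_0$ gives a continuous section $\iota$ of $\mu$, in which $\alpha$ is the inclusion and $\beta=(\gamma,1,0)$. Any $(\alpha,\beta)$ is conjugate under $\GL(M)$ to $\iota(\beta\alpha)$. To see this, choose a right inverse of $\beta$ whose image meets $\im\alpha$ trivially, and then a complement to the two images inside $\ker\beta$. These choices can be made continuously near any point.

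By Lemma \ref{stabilizer}, the action of $\GL(M)$ therefore identifies $\cQ(M)|_{\Omega(M)}$ with $\mu^*\cE_M$, where $\cE_M=\iota^*\cQ(M)$ and $\GL(M)$ acts trivially on $\cE_M$. The commuting action of $G_a\times G_b$ descends to $\cE_M$, and it is smooth on compactly supported sections. The map \eqref{transition} comes from a surjection $\cE_{M'}\to\cE_M$, which does not depend on $f$. It is injective by Lemma \ref{detect}. We thus have a single nonzero equivariant sheaf $\cE$ on $\Hom(A,B)$, and maps
\[
T:C_c^\infty(\Omega(M),\mu^*\cE)\longrightarrow W(M)\qquad(\dim M\geqslant2m).
\]
They are $(G_a\times G_b)$-invariant, and they turn restriction of sections into $f^*$.

\subsection{Finiteness}

\begin{lemma}\label{finiteness}
The sheaf $\cE$ is supported at $0$, and its stalk there is an admissible representation of $G_a\times G_b$.
\end{lemma}

\begin{proof}
Let $C=\Hom(\OO^a,\OO^b)$, and let $\Gamma=K_a(\ell)\times K_b(\ell)$. We first show that $C_c^\infty(C,\cE)^\Gamma$ is finite dimensional.

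Fix $M$ and a $\Gamma$-stable compact open set $D\subset\Omega(M)$ with $\mu(D)=C$. By Fact \ref{bernstein}(ii), choose finitely many generators $\xi_i$ of $C_c^\infty(\Inj(A,M))^{K_a(\ell)}$ and $\eta_j$ of $C_c^\infty(\Sur(M,B))^{K_b(\ell)}$ over $\GL(M)$. Choose a compactly supported locally constant function $\chi$ on $\Hom(A,M)\times\Hom(M,B)$ with $\chi(0,0)=1$. Define $\varphi_{ij}\in C_c^\infty(\Omega(M^{\oplus3}))$ by
\[
\varphi_{ij}(\alpha_1,\alpha_2,\alpha_3;\beta_1,\beta_2,\beta_3)=1_D(\alpha_1,\beta_1)\,\xi_i(\alpha_2)\,\eta_j(\beta_3)\,\chi(\alpha_3,\beta_2).
\]
These functions are fixed by a compact open subgroup $K$ of $\GL(M^{\oplus3})$. For every $s\in C_c^\infty(C,\cE)^\Gamma$, the section $\mu^*s$ is fixed by $\GL(M^{\oplus3})$. So the vectors $T(\varphi_{ij}\,\mu^*s)$ lie in the finite dimensional space $W(M^{\oplus3})^K$. It suffices to show that $s=0$ if they all vanish.

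For $x,y\in\GL(M)$, there is a morphism $M\to M^{\oplus3}$ which sends $(\alpha,\beta)$ to $(\alpha,x\alpha,0;\beta,0,\beta y)$. Pulling back along it gives
\[
T\bigl(\xi_i(x\alpha)\,\eta_j(\beta y)\,1_D\,\mu^*s\bigr)=0.
\]
The functions $\xi_i(x\alpha)\eta_j(\beta y)$ span $C_c^\infty(\Omega(M))^\Gamma$. Both $T$ and $1_D\,\mu^*s$ are $\Gamma$-invariant. So $T(\varphi\,1_D\,\mu^*s)=0$ for every $\varphi\in C_c^\infty(\Omega(M))$. These sections form an $H(M)$-stable space, so $s=0$ by \eqref{minimal}.

The central element $\varpi$ of $G_a$ identifies the spaces $C_c^\infty(\varpi^jC\setminus\varpi^{j+1}C,\cE)^\Gamma$, for $j\in\mathbb Z$, with one another. Their direct sum over $j\geqslant0$ embeds in a finite dimensional space, so they are all zero. As $\ell$ is arbitrary, $\cE$ is supported at $0$. Finally, $\cE_0^\Gamma=C_c^\infty(C,\cE)^\Gamma$ is finite dimensional.
\end{proof}

\begin{proposition}\label{symbol}
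Let $\Sigma$ be the nonzero admissible representation $\cE_0$ of $G_a\times G_b$. For each finite length subrepresentation $\sigma\subset\Sigma$, there is a homomorphism $T:I(\sigma)\to W$ in degrees $\geqslant2m$. These homomorphisms are compatible with inclusions among the $\sigma$. If $\sigma\neq0$, then $T$ is nonzero in every degree $\geqslant2m$.
\end{proposition}

\begin{proof}
By Lemma \ref{finiteness}, $T$ is defined on $C_c^\infty(\Omega^0(M),\Sigma)$. It is invariant under $G_a\times G_b$. Integration over this unimodular group identifies the coinvariants of $C_c^\infty(\Omega^0(M),\sigma)$ with $I(\sigma)(M)$, compatibly with restriction. The last assertion follows from \eqref{minimal}.
\end{proof}

We also record how the construction depends on $W$.

\begin{lemma}\label{exact}
Let $U\subset V$ be saturated, and put $W'=(V/U)^\vee$ and $W''=U^\vee$. Every pair which occurs in $W'$ or $W''$ occurs in $W$. If $(a,b)$ occurs in both, then $\Sigma$ is reducible.
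\end{lemma}

\begin{proof}
By the definition of $Q(M)$, the inclusion $W'\to W$ induces an injection of the sheaves $\cQ(M)$, and the surjection $W\to W''$ induces a surjection. This gives the first assertion. The composite of the two maps is zero. So if $(a,b)$ occurs in both, then for large $M$ the first map gives a nonzero proper equivariant subsheaf of $\mu^*\cE$. It corresponds to a nonzero proper subrepresentation of $\Sigma$.
\end{proof}

\section{Representation stability}

For $\la=(\fa,\fb)$, put $\la^\vee=(\fb^\vee,\fa^\vee)$. Then $Z(\la[n])^\vee=Z(\la^\vee[n])$. So multiplicity stability may be checked on contragredients.

\subsection{Proof of Theorem \ref{classification}}
Define $L(\la)$ to be the dual of $S(\la^\vee)$ in the degrees which are large for $\la^\vee$, and zero in lower degrees. It is torsion-free and its nonzero terms are irreducible. So it is generically simple, and it is generated by any nonzero vector of lowest degree. Distinct labels give non-isomorphic terms in large degrees. The rest of the theorem follows from the next proposition.

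\begin{proposition}\label{simple}
Let $V$ be admissible, generically simple, and generated in degrees $\leqslant m$. There is a label $\la$, whose type occurs in $V^\vee$, with the following property. If $n_1\geqslant4m$ is large for $\la$, then $V^\vee\cong S(\la)$ in degrees $\geqslant2m+2n_1$.
\end{proposition}

\begin{proof}
By Theorem \ref{noetherian}, $V$ is noetherian. So for any nonzero submodule $U$, the torsion of $V/U$ vanishes in large degrees, and $\widetilde U$ is saturated. Hence $\widetilde U=V$, and $U_n=V_n$ for large $n$.

By Fact \ref{bernstein}(iii), the representation $\Sigma$ of Proposition \ref{symbol} has an irreducible subrepresentation. Write it as $\sigma_\la$. We get a map $I(\la)\to V^\vee$ which is nonzero in each degree $\geqslant2m$. In these degrees, the annihilator of its image is a submodule of $V$ which is proper in every degree. It is therefore zero, and the map is surjective.

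By Proposition \ref{standard}, $S(\la)$ is a quotient of $V^\vee$ in degrees $\geqslant n_1$. Its dual in these degrees is a nonzero submodule $U\subset V$, generated in degree $n_1$. The quotient $V/U$ is torsion. By Theorem \ref{noetherian}(i), $V$ is related in degrees $\leqslant4m$, so $V/U$ is related in degrees $\leqslant n_1$. By Proposition \ref{torsion}, it vanishes in degrees $\geqslant2m+2n_1$.
\end{proof}

\subsection{Proof of Theorem \ref{stability}}
An admissible module which satisfies (RS2) is generated in bounded degree, and hence finitely generated. Conversely, let $V$ be admissible and generated in degrees $\leqslant m$. Condition (RS2) follows from \eqref{basic}. By Theorem \ref{noetherian}, $V_{\mathrm{tor}}$ vanishes in large degrees, which gives (RS1). For the remaining assertions we may replace $V$ by $V/V_{\mathrm{tor}}$.

By a \emph{section} of $V$, we mean a quotient $U'/U$, where $U\subset U'$ are saturated submodules. A section is torsion-free, and it is generated in degrees $\leqslant4m$ by Theorem \ref{noetherian}(i). So a nonzero section is nonzero in every degree $\geqslant4m$. It follows that chains of saturated submodules have length at most that of $V_{4m}$. The steps of a maximal chain are generically simple, so Proposition \ref{simple} gives (RS3).

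We next prove (ii). Apply (RS3) to $I(\la)^\vee$. By Proposition \ref{standard}(i), for large $n$ the composition factors of $I(\la)_n$ are $Z(\la[n])$, taken once, and the $Z(\la'[n])$ for a fixed list of labels $\la'$ of smaller weight. By induction on the weight, there are integers $d(\la)$, almost all zero, such that
\begin{equation}\label{grothendieck}
[V_n]=\sum_\la d(\la)\,[I(\la)_n]
\end{equation}
in the Grothendieck group for all large $n$. If $\la$ has type $(a,b)$ and weight $k$, counting flags over $\OO/\varpi^\ell$ gives
\[
\dim I(\la)_n^{K_n(\ell)}=\frac{q^{(\ell-1)(k(n-k)+ab)}\prod_{i=0}^{k-1}(q^{n-i}-1)}{\prod_{i=1}^a(q^i-1)\prod_{i=1}^b(q^i-1)}\ \dim\sigma_\la^{K_a(\ell)\times K_b(\ell)}.
\]
This is a polynomial in $q^n$ with rational coefficients, so (ii) follows.

It remains to prove (i). By the \emph{labels} of a section $X$, we mean those which Proposition \ref{simple} attaches to the steps of a maximal chain of saturated submodules of $X$. By the Jordan--H\"older theorem in large degrees, they do not depend on the chain, and they are among the finitely many labels of $V$. Choose $n_1\geqslant16m$ large for all labels of $V$, and put
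\[
N_0=8m+2n_1,\qquad N=8m+2N_0.
\]
By Proposition \ref{simple}, for every section $X$ and every $n\geqslant N_0$, the composition factors of $X_n^\vee$ are the $Z(\la[n])$, with $\la$ running through the labels of $X$.

\begin{lemma}\label{lattice}
Let $X$ be a section of $V$, let $n\geqslant N$, and let $\pi\subset X_n$ be an irreducible subrepresentation. If $\pi$ lies in no proper saturated submodule of $X$, then $X_n=\pi$.
\end{lemma}

\begin{proof}
Put $W=X^\vee$, and let $h:W_n\to\pi^\vee$ be the restriction map. Take any pair $(a,b)$ occurring in $W$ with $k=a+b$ maximal. Let $\Sigma$ and $T$ be as in Proposition \ref{symbol}.

Let $\sigma_\la\subset\Sigma$ be irreducible. The image of $I(\la)$ in $W$ has $Z(\la[n'])$ as a quotient for large $n'$, so $\la$ is a label of $X$. The maps $f^*$ are surjective on this image. So its annihilator agrees, in degrees $\geqslant8m$, with a proper saturated submodule of $X$. That submodule does not contain $\pi$. Hence
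\begin{equation}\label{onto}
hT\text{ maps }I(\sigma_\la)_n\text{ onto }\pi^\vee,\text{ for every irreducible }\sigma_\la\subset\Sigma.
\end{equation}
By Proposition \ref{standard}(i), $\pi^\vee\cong Z(\la[n])$. Thus $\pi$ determines $\la$. In particular, $(a,b)$ is the only occurring pair with sum $k$.

We claim that $\Sigma$ is irreducible. If not, it contains a subrepresentation $\sigma$ of length two. Either $\sigma$ is indecomposable, or it is a sum of two copies of $\sigma_\la$. In both cases Lemma \ref{psi} applies, by Fact \ref{bernstein}(iii). So $\Psi(hT)$ is a map from a twist of $\sigma$ to the irreducible representation $\Psi(\pi^\vee)$. It must kill some irreducible subrepresentation of $\sigma$. Since $\Psi$ is exact, this contradicts \eqref{onto}.

The type of each label of $X$ occurs in the dual of the corresponding step. By Lemma \ref{exact}, it follows that $\la$ is the only label of $X$ of weight $\geqslant k$, and that it appears once. By Proposition \ref{standard}(ii), $W_n^{<k}=\ker h$. Let $X^+\subset X$ be the annihilator of $W^{<k}$ in degrees $\geqslant N_0$, and zero in lower degrees. It is a submodule, and $X_n^+=\pi$.

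Let $U\subset X^+$ be generated by $X_{N_0}^+$. The module $X/U$ is generated in degrees $\leqslant4m$ and, by Theorem \ref{noetherian}(i), related in degrees $\leqslant N_0$. By Proposition \ref{torsion}, $\widetilde U$ is saturated and $\widetilde U_n=U_n$. The dual of $(X/\widetilde U)_{N_0}$ is killed by $\cJ_k$. So all labels of the section $X/\widetilde U$ have weight $<k$, and therefore $\pi\subset\widetilde U_n$. By hypothesis, $\widetilde U=X$. We conclude that $X_n=U_n\subset X_n^+=\pi$.
\end{proof}

Let $n\geqslant N$, and let $Y$ be a subrepresentation of $V_n$. Choose a saturated submodule $U$, maximal subject to $U_n\subset Y$. If $U_n\neq Y$, choose an irreducible $\pi\subset Y/U_n$, and a minimal saturated $U'\supset U$ with $\pi\subset U'_n/U_n$. Lemma \ref{lattice} gives $U'_n/U_n=\pi$, which contradicts the maximality of $U$. So $Y=U_n$.

Finally, suppose that $U$ and $U'$ are saturated and that $U_n\subset U'_n$. Then $U\cap U'$ is saturated, and the section $U/(U\cap U')$ vanishes in degree $n$. It is therefore zero, and $U\subset U'$. This proves (i). Enlarging $N$ if necessary, so that (ii) also holds, completes the proof of Theorem \ref{stability}. \qed

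\subsection{Remarks}
We close by comparing the results and methods with earlier work.

(i) Over a finite field, the counterparts of (RS1)--(RS3) and of Theorem \ref{stability}(ii) are due to Gan and Watterlond \cite{GW0, GW}, and the noetherian property to Putman and Sam \cite{PS} and Gan and Li \cite{GL}. Nagpal \cite{Nag} classified the generically simple $\VI$-modules over a finite field in non-describing characteristic. Over infinite rings, the closest results are those of Patzt \cite{Pat} for rational $\VIC(\mathbb Q)$-modules and of Harman \cite{Har} for $\VIC(\mathbb Z)$-modules with finite dimensional terms. We know of no earlier theorem of this kind for smooth representations of $p$-adic groups.

(ii) Lemma \ref{weak} follows the method of weight and stability degree of Church, Ellenberg and Farb \cite{CEF}, as used for $\VIC$ by Miller and Wilson \cite{MW}. Lemma \ref{orbits} is a version over $\OO$ of \cite[Example 3.12]{GL} and \cite[Proposition 3.11]{Pat}. Lemma \ref{interpolation} is in the spirit of Kantor's theorem on incidence matrices \cite{Kan}, and treating $q^n$ as a variable is familiar from the work of Deligne and Knop; see \cite{Kno}. Section \ref{section fourier} uses the sheaves of Bernstein and Zelevinsky \cite{BZ1, BZ2}, and its maximality argument is modelled on Howe's theory of rank \cite{Howe}.

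(iii) The condition in Theorem \ref{noetherian}(ii) does not follow from finite generation of $V$. The submodule of $P(1)$ generated by the Haar measure of $\OO^\times$ has degree two term $C_c^\infty(G_2/(\OO^\times\times F^\times))$. Every irreducible cuspidal representation with trivial central character carries a nonzero linear form invariant under the diagonal torus, and so is a quotient of this term. Hence the term is not finitely generated.

(iv) Gan and Watterlond \cite{GW} ask for an analogue, for $\VIC$-modules, of the character polynomials of \cite{CEF}. In the $p$-adic setting, \eqref{grothendieck} provides one: for large $n$, the character of $V_n$ is a fixed integral combination of characters induced from fixed representations of groups $G_a\times G_b$. We have not treated the other classical groups, or coefficients of positive characteristic.

\end{document}
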